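# Modified Chaplygin Gas Cosmology from the Extremal Fluids of Geometrothermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Nambu–Goto equations of geometrothermodynamics (GTD) for all extensive one-component fluids $S(U,V,N)$ and all metrics of the standard Legendre invariant family, which is labelled by an integer $k$. Solutions exist only for $k=-1$. They are the entropies $S=(UVN)^{1/3}f(U^{\ell_1}V^{\ell_2}N^{\ell_3})$ with $\ell_1+\ell_2+\ell_3=0$, and their equilibrium spaces are flat. The modified Chaplygin gas (MCG) and its variable extension belong to this class, and the variational principle fixes their entropy up to a constant factor. The resulting MCG is thermodynamically stable, obeys the third law and has the usual expansion history.

## I. Introduction

Supernova distances show that the expansion of the universe is accelerating [1]. A single fluid whose pressure becomes negative at low density can play the roles of both dark energy and dark matter. The modified Chaplygin gas [2] is such a fluid, with

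$$P=A\rho-\frac{B}{\rho^{\alpha}} .\tag{1}$$

The case $A=0$ is the generalized Chaplygin gas, and $A=0$, $\alpha=1$ is the original one [3,4]. Letting $B$ depend on the scale factor gives the variable MCG [5]. A pressure law leaves an arbitrary function in the entropy, which is usually chosen by hand [6].

GTD [7] offers a principle for this choice. Vázquez, Quevedo and Sánchez [8] required the space of equilibrium states to be an extremal submanifold of the thermodynamic phase space, which leads to Nambu–Goto equations for the entropy. Aviles et al. [9] applied this idea to the generalized Chaplygin gas. Benaoum and Quevedo [10] obtained the MCG and the variable MCG from

$$S=c_0\ln V+\frac{c_1}{1+\beta}\ln\left(U^{1+\alpha}+c_2V^{1+\beta}\right),\tag{2}$$

which they stated to be a solution. Further models were proposed in [11,12], and most recently by Kotal and Debnath [13].

These models rest on particular functions of two variables, and we know of no published classification for fluids with a chemical potential. The function (2) is not extensive. Moreover, we check below that for $\beta=\alpha>0$ it fails the Nambu–Goto equations unless $A=0$ and $\alpha=1$.

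Here we treat the ordinary setting of thermodynamics, an extensive entropy depending on energy, volume and particle number, and find all solutions. This gives a variational derivation of the whole MCG family from one fixed metric, and shows that the metric within its family and the entropy are both unique.

Section II recalls the formalism. Section III contains the classification, which we apply to the MCG in Section IV and to cosmology in Section V. Section VI summarizes the results and their limits.

## II. Geometrothermodynamics

The phase space $\mathcal T$ has coordinates $(S,E^a,I_a)$ and contact form $\Theta=dS-\sum_aI_a\,dE^a$. The standard metrics invariant under all partial and total Legendre transformations are [8,12]

$$G=\Theta^2+\Lambda\sum_a(E^aI_a)^{2k+1}dE^a\,dI_a ,\qquad k\in\mathbb Z ,\tag{3}$$

where we take $\Lambda\neq0$ constant. The choice $k=0$ is made in [9,10,12,13], while $k=-1$ was used for the ideal gas in [8].

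A fundamental equation $S(E)$ defines the equilibrium space $\mathcal E$ by $I_a=\partial S/\partial E^a$. The form $\Theta$ vanishes on $\mathcal E$, and $G$ induces a metric $g$. We call $S$ *extremal* if $\int_{\mathcal E}\sqrt{|\det g|}$ is stationary under all compactly supported variations of the embedding. This is the content of the Nambu–Goto equations.

Put $m=2k+1$ and $r=2k+2$, and define

$$X_a=(E^a)^r,\ \ Y_a=I_a^r\quad(k\ne-1),\qquad X_a=\ln E^a,\ \ Y_a=\ln|I_a|\quad(k=-1).$$

Then $G-\Theta^2$ is a constant multiple of the flat metric $dX\cdot dY$. Since $\Theta$ vanishes on $\mathcal E$, the term $\Theta^2$ contributes to a variation only at second order. Hence $S$ is extremal exactly when the projection of $\mathcal E$ to this flat space is extremal, that is, when

$$\Box X_a=\Box Y_a=0 .\tag{4}$$

Here $\Box$ is the Laplace–Beltrami operator of $g$, and from now on we normalize $g=dX\cdot dY$. Recall that the mean curvature vector $(\Box X,\Box Y)$ is always normal to the projection.

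As an illustration, take (2) with $k=0$, $\beta=\alpha>0$ and $c_1c_2(c_0+c_1)\neq0$. Let $\pi_1=US_U$ and $\pi_2=VS_V=c_0+c_1-\pi_1$. Then $\dot\pi_1:=d\pi_1/d\ln(U/V)=(1+\alpha)\pi_1(1-\pi_1/c_1)$. By (4), the current $Y_1\nabla X_1-X_1\nabla Y_1$ is conserved, which gives

$$\pi_1^2\pi_2^2\left[(c_0+c_1)\dot\pi_1-2\pi_1\pi_2\right]^2={\rm const}\times\left[\pi_1\pi_2\big(\pi_1\pi_2-(c_0+c_1)\dot\pi_1\big)-\tfrac14(\pi_1-\pi_2)^2\dot\pi_1^2\right].$$

Both sides are polynomials in $\pi_1$. At $\pi_1=0$ the left side vanishes to order at least four, and the right bracket to order exactly two. So the constant is zero, which forces $\alpha=1$ and $c_0=0$, that is, $A=c_0/c_1=0$.

## III. Extremal Fluids

We now take

$$E=(U,V,N),\qquad I=\left(\frac1T,\frac PT,-\frac\mu T\right).$$

A *regular fluid* is a smooth function $S>0$, homogeneous of degree one on an open cone of the positive octant, for which all $I_a\neq0$ and $g$ is nondegenerate. The condition $I_a\ne0$ is needed for (3) to be a metric, and nondegeneracy is needed to write (4).

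**Theorem.** *A regular fluid is extremal for the metric (3) if and only if $k=-1$ and, locally,*

$$S=(UVN)^{1/3}f\left(U^{\ell_1}V^{\ell_2}N^{\ell_3}\right),\qquad \ell_1+\ell_2+\ell_3=0,\quad \ell\neq0 .\tag{5}$$

*For $k=-1$, a positive function of this form is regular exactly where $P\mu/T^3$ and its differential are both nonzero. Its metric $g$ is flat.*

In the proof, products, quotients and powers of three-component vectors are taken componentwise, and a centered dot denotes the Euclidean product. We write $\mathbf1=(1,1,1)$, and $f\equiv\tilde f$ means that $f-\tilde f$ is a multiple of $\mathbf 1$. Let $\Sigma$ be the two-dimensional space of rays of the cone. The vectors $Y$ and $p=EI/S$ are functions on $\Sigma$. The Euler and Gibbs–Duhem relations read

$$p\cdot\mathbf1=1,\qquad p\cdot d\ln|I|=0 .\tag{6}$$

### A. The metric with $k=-1$

Let $v=\frac13\mathbf1\cdot X$, $\tilde X=X-v\mathbf1$ and $t=\mathbf1\cdot Y=\ln|P\mu/T^3|$. Then

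$$g=dv\,dt+d\tilde X\cdot dY .$$

Nondegeneracy implies $dt\neq0$. It also lets us parametrize the level curves of $t$ in $\Sigma$ by $s$ so that $\tilde X'\cdot Y'=\pm1$, where a prime denotes $\partial_s$.

In the coordinates $(v,t,s)$ the determinant of $g$ is constant, $g^{tt}=g^{ts}=0$, $g^{ss}=\pm1$, and no component depends on $v$. Thus $\Box f=\pm f''$ for functions on $\Sigma$, and (4) implies

$$\tilde X''=Y''=0 .\tag{7}$$

Conversely, (7) makes the mean curvature vector a multiple of the tangent vector $(\mathbf1,0)$, so it vanishes.

Assume (7). Along a level curve, (6) gives $\sum_a\pm Y_a'\exp(\tilde X_a+Y_a)=0$, with constant coefficients and exponents linear in $s$. There are two possibilities.

* If all $Y'_a\ne0$, the three slopes $\tilde X'_a+Y'_a$ must coincide. Their sum is zero, so $\tilde X'=-Y'$.
* If, say, $Y_3'=0$ on an open set, then $Y_1'=-Y_2'\ne0$ and $p_1=p_2$ there. So $S$ is invariant under translations of $X$ along $(1,-1,0)$. These translate $Y$ by the opposite vector and preserve $t$, and again $\tilde X'=-Y'$.

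By continuity, $\tilde X'=-Y'$ everywhere.

The function $\psi=\ln S-v$ of $\tilde X$ has gradient $p-\frac13\mathbf1$. This gradient is nonzero because $p\cdot dY=0$ while $dt\neq0$. We have $\psi'=-p\cdot Y'=0$, and $\ln|p|=\tilde X+Y-\psi\mathbf1$ then gives $p'=0$.

Thus both the gradient and the Hessian of $\psi$ annihilate $\tilde X'$. Since the Hessian is symmetric, every derivative of the gradient is parallel to the gradient. Its direction $\ell$ is therefore constant, and we obtain (5).

Conversely, assume (5) and put $b=\mathbf1\times\ell$. In the coordinates defined by $X=v\mathbf1+j\ell+sb$ we have $Y=Y_0(j)-sb$ and $t=t(j)$. Hence

$$g=dv\,dt-|b|^2ds^2+f_1(j)\,ds\,dj+f_2(j)\,dj^2 .$$

This is nondegenerate exactly where $dt/dj\neq0$, and (7) holds. Shifting $s$ and $v$ by functions of $j$ removes the last two terms, so $g$ is flat.

### B. Structure equations for $k\ne-1$

Now $r$ is even and nonzero. Suppose that a regular extremal fluid exists. We shall reach a contradiction, shrinking the domain whenever convenient.

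The one-form $X\cdot dY$ is $g$-dual to a nonzero multiple of the Euler vector field, so it does not vanish. Locally it equals $v\,dt$, where $t$ and $\nu=X/v$ are functions on $\Sigma$. Thus $\nu\cdot dY=dt$ and $g=dv\,dt+v\,d\nu\cdot dY$.

After changing the signs of $v$ and $t$ if necessary, choose vector fields $D$ and $L$ on $\Sigma$ with $Dt=0$, $Lt=1$ and

$$\nu\cdot Y'=0,\quad \nu\cdot LY=1,\quad \nu'\cdot Y'=1,\quad \nu'\cdot LY=L\nu\cdot Y'=0 .\tag{8}$$

A prime now denotes $D$. The last two products are equal because $\nu\cdot dY$ is closed. Note that $[D,L]$ is a multiple of $D$.

If $(\omega,dt)$ is the dual coframe, then $g=dv\,dt+v(\omega^2+\Omega\,dt^2)$ for a function $\Omega$ on $\Sigma$. The volume form is proportional to $|v|^{1/2}dv\wedge\omega\wedge dt$, the field $D$ is divergence free, and

$$\nabla=v^{-1}D\otimes D+2\,\partial_v\otimes L+2\,L\otimes\partial_v-4v\Omega\,\partial_v\otimes\partial_v .$$

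For a function $f$ on $\Sigma$ it follows that

$$v\,\Box f=f''+Lf,\qquad \Box(vf)=f''+5Lf+(2\,{\rm div}L-6\Omega)f .$$

Equation (4) therefore gives

$$LY=-Y'',\qquad 5L\ln|\nu|\equiv-\nu''/\nu .\tag{9}$$

From (8) and (9) we get $\nu\cdot Y''=-1$ and $\nu'\cdot Y''=0$, hence $\nu\cdot Y'''=0$. By (6), the vector $\eta=p/Y$ is orthogonal to $Y'$ and $Y''$. So $\eta,\nu,\nu'$ form a basis. Since $\eta'\cdot Y'=0$, we can write $\eta'=\gamma_0\nu+\gamma_1\eta$. Commuting $L$ with $D$ gives

$$L\eta\cdot Y'=\eta\cdot Y'''=\gamma_0,\qquad L\eta\cdot Y''=\eta\cdot Y''''=\gamma_0'-\gamma_0\gamma_1 .$$

Thus $L\eta=\gamma_0\nu'-(\gamma_0'-\gamma_0\gamma_1)\nu$ modulo $\eta$.

The vector $\nu Y$ is proportional to $p^r$. So $\nu/\eta$ is proportional to $h=p^m$, which is not a multiple of $\mathbf1$. Define

$$q=\frac{Y'}Y,\quad Q=\frac{Y''}Y,\quad u=\frac{\nu'}\nu,\quad W=\gamma_0\frac\nu\eta=\gamma h,\quad (\gamma_0'-\gamma_0\gamma_1)\frac\nu\eta=\chi h ,$$

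where $\gamma$ and $\chi$ are scalars. We also use the sums and averages

$$\{f\}=\sum_ap_a^rf_a,\qquad \langle f\rangle=\{f\}/\{\mathbf1\},$$

whose weights are positive. The relations found so far become

$$\langle q\rangle=\langle q/h\rangle=0,\qquad \langle Q/h\rangle=\langle Qu\rangle=0,\qquad -\langle Q\rangle=\langle uq\rangle=:J\neq0,\tag{10}$$

$$p'/p\equiv q+W,\qquad u=rW+mq+\lambda\mathbf 1,\qquad W'=W(u-W)+\chi h ,\tag{11}$$

for a scalar $\lambda$, together with $L\ln|\eta|\equiv uW-\chi h$. In particular,

$$q=\sigma z/p,\qquad z=(h_2-h_3,\;h_3-h_1,\;h_1-h_2),\qquad\sigma\neq0 .$$

Let $Z=L\ln|\nu|$. Applying $L$ to $\ln|\nu|\equiv r\ln|\eta|+m\ln Y$ gives $Z\equiv r(uW-\chi h)-mQ$. Differentiating the expression for $u$ in (11), with $q'=Q-q^2$, gives $u'+u^2\equiv M-Z$, where

$$\begin{aligned}M&=u^2+2ruW-rW^2-mq^2\\&=m(m-1)q^2+4rm\,qW+2m\lambda q+r(3r-1)W^2+4r\lambda W+\lambda^2\mathbf1 .\end{aligned}$$

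On the other hand, (9) says that $u'+u^2\equiv-5Z$. Using also $L\nu\cdot Y'=0$, we conclude that

$$L\ln|\nu|\equiv-\tfrac14M,\qquad \langle Mq\rangle=0,\qquad mQ+r\chi h\equiv ruW+\tfrac14M .\tag{12}$$

We may assume that $dp$ has constant rank on $\Sigma$, and we exclude each rank in turn.

### C. Ranks zero and two

**Rank zero.** Here $S$ is a product of powers, and $g=S^rg_0$ with $g_0$ constant in the coordinates $\ln E$. The function $\exp(r\,y\cdot\ln E)$ is harmonic exactly when $g_0^{-1}(y,y+p/2)=0$.

By (4), this holds for $y=\delta_a$ and $y=p-\delta_a$, where $\delta_a$ is the $a$-th unit vector. Subtracting gives $g_0^{-1}(p,p)=2g_0^{-1}(p,\delta_a)$. Multiplying by $p_a$ and summing gives $g_0^{-1}(p,p)=0$. Hence $g_0^{-1}p=0$, which is impossible.

**Rank two.** Now $p$ ranges over an open part of the plane $p\cdot\mathbf1=1$. Put $H=1/h$ and $H_0=H-\langle H\rangle\mathbf 1$. The vectors $\mathbf1,H_0,q$ are orthogonal for the average $\langle\ \rangle$, so (10) gives

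$$Q=-J\mathbf1+\frac{J\langle H\rangle}{\langle H_0^2\rangle}H_0+\zeta q,\qquad \zeta=\langle u\rangle-\frac{\langle H\rangle\langle uH_0\rangle}{\langle H_0^2\rangle}.$$

Averaging the last equation of (12) against $qH$ eliminates $\chi$. We thus have two equations,

$$\langle Mq\rangle=0,\qquad 4m\langle QqH\rangle=4r\gamma J+\langle MqH\rangle .\tag{13}$$

They are homogeneous in $(\sigma,\gamma,\lambda)$ and of degree one in $\lambda$, with coefficients rational in $p$.

We expand these coefficients about $p=\frac13\mathbf1$. Replace $p$ by $3p$, rescaling $\sigma,\gamma,\chi$ accordingly, and use polar coordinates

$$p=\mathbf1+\frac\epsilon m\,e,\qquad e_a=\sqrt2\cos\left(\theta+\frac{2\pi a}3\right).$$

Then $h=\mathbf1+\epsilon e+O(\epsilon^2)$. We write $q=x\tilde e$, where $\tilde e=\partial_\theta e+O(\epsilon)$ is $z/p$ divided by a constant multiple of $\epsilon$. With $c=\sin3\theta/\sqrt2$, to leading order,

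$$\langle\tilde e^2\rangle=1,\quad\langle\tilde e^3\rangle=c,\quad\langle\tilde eh\rangle=\langle\tilde eH^2\rangle=-c\epsilon^2,\quad\langle\tilde eh^2\rangle=-3c\epsilon^2,\quad\langle H_0^2\rangle=\epsilon^2 .$$

The moments containing $h$ or $H$ follow from $\langle\tilde e\rangle=\langle\tilde eH\rangle=0$ and the fact that $e^2\partial_\theta e$ has mean $-c$.

Dehomogenize by setting $\gamma=1$. To leading order $\zeta=\lambda+2r$ and $J=x(mx-rc\epsilon^2)$. After division by $x$, Eqs. (13) become

$$m(m-1)cx^2+4rmx-3r(3r-1)c\epsilon^2+\lambda(2mx-4rc\epsilon^2)=0,\tag{14}$$

$$2m\lambda x=m(5m-1)cx^2+O(\epsilon)\,x-r(7r-1)c\epsilon^2,\tag{15}$$

where each explicit coefficient has relative error $O(\epsilon)$. Eliminating $\lambda$ gives

$$4m^2(3m-1)c\,x^3+8rm^2x^2+O(\epsilon^2)\,x+4r^2(7r-1)c^2\epsilon^4=0 .\tag{16}$$

The leading coefficient is not identically zero and $\sigma\ne0$. So $\gamma\neq0$ at generic points, which justifies setting $\gamma=1$. Precisely, we divide $q,u,W,\lambda$ by $\gamma$, divide $Q,J,M,\chi$ by $\gamma^2$, and denote $D/\gamma$ by an overdot. Equations (11) and (12) then give

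$$\dot p/p\equiv q+h,\qquad h\,(q/h)^{\textstyle\cdot}=Q-q(q+u-h+\chi\mathbf 1),\tag{17}$$

$$r\chi\langle hH_0\rangle=r\langle uhH_0\rangle+\tfrac14\langle MH_0\rangle-mJ\langle H\rangle .\tag{18}$$

By (15), (16) and (18), the quantities $q,\lambda,\chi$ are algebraic functions of $p$, and (17) is an identity between algebraic functions. It persists under analytic continuation. It therefore holds for some root of (16) at small $\epsilon$ and generic $\theta$, where that root has a convergent Puiseux expansion. The cubic has one root of exact order $1$ and two of exact order $\epsilon^2$, and (15) shows that $\lambda=O(1)$ in both cases.

*The root of order $1$.* Since $\langle hH_0\rangle\sim-\epsilon^2$, Eq. (18) gives $\chi\sim m^2x^2/(r\epsilon^2)$. The first equation of (17) gives $\dot\epsilon=O(1)$ and $\dot\theta=O(\epsilon^{-1})$. In the second, $q\chi$ has exact order $\epsilon^{-2}$, while all other terms are $O(\epsilon^{-1})$. This is impossible.

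*The roots $x\sim\epsilon^2cy/m$, $y\neq0$.* Here $\dot\epsilon\sim m\epsilon$, $\dot\theta=O(\epsilon)$, $J=O(\epsilon^4)$ and $Q=\zeta q+O(\epsilon^3)$. In the limit $\epsilon\to0$, Eqs. (17) and (18) give

$$2m=r+1-\chi,\qquad \chi=2r+2\lambda+\tfrac12(3r-1).$$

Hence $4\lambda=7-9r$. Equations (14) and (15) then reduce to

$$(7-r)y=8r,\qquad(9r-7)y=2r(7r-1).$$

Eliminating $y$ gives $(r-3)(r+1)=0$, which is impossible for even $r$.

### D. Rank one

Now $p$ moves along a curve. Let $b(p)\neq0$ be orthogonal to $p$ and to the tangent of this curve, and let $K$ span the kernel of $dp$.

By (6), $\sum_adp_a\wedge d\ln Y_a=0$. So $K\ln Y$ is orthogonal to both $p$ and $dp$. It is nonzero, since $Y'$ and $LY$ are independent by (8). We can thus normalize $K$ so that

$$K\ln Y=-b,\qquad K\ln|\nu|\equiv b .\tag{19}$$

Put $\Gamma=\{b\}$ and $\Xi=b\cdot z$. The condition $b\cdot p'=0$ and Eq. (11) give

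$$\sigma\Xi+\gamma\Gamma=0 .\tag{20}$$

**The function $\Gamma$ does not vanish identically.** Otherwise $\Xi=0$ and $b$ is parallel to $z/p$, so $\sum_az_a^2/p_a=0$. Moreover, the cone over the curve is tangent to the flow $\dot p=p^r$.

The differences of the $H_a=p_a^{-m}$ are constant along this flow. Hence $z_a=h_1h_2h_3H_aC_a$ with constants $C_a$, not all zero, and $\sum_aC_a^2p_a^{-2m-1}=0$. Differentiating along the flow gives $\sum_aC_a^2p_a^{-r}=0$, which is impossible for even $r$. We may therefore assume $\Gamma\neq0$.

**The curve is a straight line.** Since $\{q\}=0\neq\{b\}$, the fields $K$ and $\hat D=D/\sigma$ are independent. By (11) and (20), both $\hat D\ln Y=z/p$ and $\hat Dp\neq0$ depend on $p$ alone. So $[K,\hat D]$ annihilates $p$ and is parallel to $K$. Applying it to $\ln Y$ shows that $\hat Db$ is parallel to $b$.

We can therefore take $b$ constant. It is not a multiple of $\mathbf1$, and at most one of its components vanishes. It is not a multiple of a permutation of $(1,-1,0)$, since then $\Gamma=0$.

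**An identity on the line.** Write $K=K_1D+K_2L$. By (9), (12) and (19),

$$-b=K_1q-K_2Q,\qquad b\equiv K_1u-\tfrac14K_2M .$$

Sum the first relation against $\mathbf1$ and $u$, and the second against $q$. This gives

$$K_2\{uq\}=-\Gamma,\qquad K_1\{uq\}=-\{bu\}=\{bq\}.$$

In every case below $\Xi$ is not identically zero, so we can normalize $\gamma=1$. With

$$q=-\frac\Gamma\Xi\frac zp,\qquad\lambda=-\frac{r\{b(h+q)\}}\Gamma,\qquad u=rh+mq+\lambda\mathbf1,$$

we obtain

$$F:=\Gamma M+4\{bq\}u-4\{uq\}b\equiv0 .\tag{21}$$

This identity is rational and homogeneous in $p$, so it holds on the whole plane $b\cdot p=0$. The following cases show that it always fails. We rescale $b$ and permute indices freely.

**(a) $b=(1,1,0)$, any $m$.** Take $p=(1,-1,p_3)$. Then $\Gamma=2$, $\Xi=-2$, $\lambda=rh_3$ and

$$q=(-1-h_3,\;1-h_3,\;2/p_3),\qquad u=(h_3+1,\;h_3-1,\;2rh_3+2m/p_3).$$

Let $|h_3|\to\infty$. Then $p_3^r\to\infty$, so $1/p_3=o(h_3)$. We find $\{bq\}=-2h_3$, $\{uq\}\sim(4r-2)h_3^2$ and $M_3-M_1\sim(8r^2-2)h_3^2$. Hence $F_3-F_1\sim(16r^2-4)h_3^2\neq0$.

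**(b) $b=(1,1,-1)$, $m=1$.** With $p_3=p_1+p_2$ and $\Delta=p_1-p_2$, we have $\Gamma=-2p_1p_2$, $\Xi=-2\Delta$, $\{bq\}=2p_1p_2p_3$ and $\lambda=-p_3$. Substitution gives

$$F_1-F_2=4p_1p_2p_3\left(3\Delta+2p_1p_2/\Delta\right)\ne0 .$$

**(c) $m\ge1$, all other $b$.** At the point $p=(b_2,-b_1,0)$,

$$\Gamma=b_1b_2(b_1^m+b_2^m),\qquad\Xi=b_1^m(b_3-b_1)+b_2^m(b_3-b_2).$$

We can arrange that both are nonzero. If $b$ has a zero component, make it $b_3$. Otherwise order the components so that $b_1\ge b_2\ge b_3$ and $b_2>0$.

As $p$ approaches this point, $q_3$ has a simple pole, while $q_1,q_2,\lambda,\{bq\},\{uq\}$ stay bounded. So $F_1$ is bounded, and

$$F_3=m(m-1)\Gamma q_3^2+m\left(2\lambda\Gamma+4\{bq\}\right)q_3+O(1).$$

This is unbounded for $m\ge3$.

For $m=1$, the coefficient of $q_3$ tends to $-4\{bh\}=4b_1b_2(b_1^2-b_2^2)$, which forces $b_1=b_2$. Thus $b=(1,1,\delta)$ with $\delta\neq1$, and the values $\delta=0,-1$ were treated in (a) and (b). For other $\delta$, repeat the argument with the ordering $(1,\delta,1)$, for which $\Gamma=\delta(1+\delta)$ and $\Xi=\delta(1-\delta)$ are nonzero. It forces $\delta=1$, a contradiction.

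**(d) $m\le-3$, $b_3=0$, $b_1\ne b_2$.** Let $p\to(b_2,-b_1,0)$, so that $|h_3|\to\infty$. Now $\Gamma$ is a nonzero constant and $\Xi\sim(b_2-b_1)h_3$. The quantities $q$, $\lambda$ and $\{bq\}$ are bounded, and $\{uq\}=O(h_3)$. Hence $F_3\sim r(3r-1)\Gamma h_3^2$, whereas $F_1=O(h_3)$.

**(e) $m\le-3$, all $b_a\ne0$.** Arrange $b_1\neq b_2$ and take the same limit. Now $\Gamma\sim b_3p_3^r$ and $\Xi\sim(b_2-b_1)h_3$. It follows that $q_1,q_2=O(p_3^r)=o(h_3)$, $q_3=O(1)$ and $\lambda\sim-rh_3$. Also $\{bq\}/\Gamma=O(1)$ and $\{uq\}/\Gamma=O(h_3)$.

Thus $F_1/\Gamma\sim r^2h_3^2$ and $F_3/\Gamma\sim-rh_3^2$. Equality would require $r=0$ or $r=-1$.

All ranks are excluded, and the theorem is proved. ∎

## IV. Modified Chaplygin Gas from GTD

Let $\rho=U/V$, $n=N/V$ and $w=P/\rho=p_2/p_1$. For an extremal fluid, (5) shows that $w$ is a function of a single monomial in $\rho$ and $n$.

Conversely, fix $\tau>0$ and prescribe $w$ as a function of $\xi=\rho\,n^{\tau-1}$, with nonzero derivative. Then $\ell$ must be parallel to $(1,-\tau,\tau-1)$. From $p=\frac13\mathbf1+\ell\,d\ln f/d\ln\xi$ we obtain

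$$\frac{d\ln f}{d\ln\xi}=\frac{1-w}{3(w+\tau)},\qquad p=\frac{\big(1+\tau,\ (1+\tau)w,\ (2-\tau)w+2\tau-1\big)}{3(w+\tau)} .\tag{22}$$

The temperature $T=U/(Sp_1)$ is positive exactly when $w>-\tau$. So each such pressure law has a unique entropy of the form (5), up to a constant factor, and this entropy is extremal wherever it is regular.

With $V$ read as the volume per particle, this covers the variable Chaplygin–Jacobi and Chaplygin–Abel laws of [13], and the more general laws given there. In all of them $w$ depends only on $U^{1+\alpha}/V^{1+\beta}$.

Consider in particular the variable MCG,

$$P=A\rho-\frac{B\,n^{\alpha-\beta}}{\rho^\alpha},\qquad A\ge0,\quad B>0,\quad\alpha>0,\quad\beta>-1 .$$

Here $\tau=(1+\beta)/(1+\alpha)$ and $w=A-B\xi^{-1-\alpha}$. Integrating (22) gives

$$S=S_0N\,n^{-(1+\tau)/3}\left(\rho^{1+\alpha}n^{\beta-\alpha}-\frac B{A+\tau}\right)^{\kappa/3},\qquad\kappa=\frac{1+\tau}{(1+\alpha)(A+\tau)} .\tag{23}$$

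To check regularity, note that $|P\mu|/T^3=|p_1p_2p_3|f^3$ is proportional to

$$|w|\,\big|(2-\tau)w+2\tau-1\big|\,(w+\tau)^{\kappa-3}(A-w)^{\frac1{1+\alpha}-\kappa}.$$

The logarithmic derivative of this expression is rational in $w$. Its behavior at large $w$ shows that it is not identically zero when $\alpha>0$. Hence (23) is regular and extremal for all the stated parameters, apart from finitely many values of $w$.

For $\beta=\alpha$ we obtain the MCG (1), with

$$S=S_0N^{1/3}\left[Vs(\rho)\right]^{2/3},\qquad s(\rho)=\left(\rho^{1+\alpha}-\frac B{1+A}\right)^{\frac1{(1+\alpha)(1+A)}} .\tag{24}$$

Since $ds/d\rho=s/(\rho+P)$, we have $dt=(\rho-P)\,dP/[P(\rho+P)]$. For $A\le1$, the only exceptional states are therefore those with $P=0$, where the metric (3) is itself singular. The temperature, chemical potential and heat capacity are

$$T=\frac{3(\rho+P)V}{2S},\qquad\mu=-\frac{TS}{3N},\qquad C_V=\frac{2S}{1+3c_s^2},$$

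where $c_s^2=A+\alpha B\rho^{-1-\alpha}>0$.

The heat capacity is positive and finite. Moreover, $d^2s/d\rho^2=-c_s^2s/(\rho+P)^2<0$, so $Vs(U/V)$ is concave. Hence $S$ is concave and the fluid is thermodynamically stable.

At fixed $V$ and $N$, as $\rho+P\to0$, we have $S\propto(\rho+P)^{\kappa/3}$ and $T\propto(\rho+P)^{1-\kappa/3}$ asymptotically, with $0<\kappa<2$. Thus $S\to0$ as $T\to0$, as the third law requires.

## V. MCG Cosmology

In a Friedmann–Lemaître–Robertson–Walker universe with scale factor $a$, conservation of particles and of energy gives $n\propto a^{-3}$ and $S/N={\rm const}$. Solving (23) for the density yields

$$\rho^{1+\alpha}=\frac{B}{A+\tau}\,n^{\alpha-\beta}+C\,n^{(1+\alpha)(1+A)},\qquad C=\left(\frac S{S_0N}\right)^{3/\kappa}.\tag{25}$$

The usual integration constant is thus fixed by the entropy per particle. It is positive, so for $\beta=\alpha$ the phantom branch is excluded.

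For $\beta=\alpha$, Eq. (25) is the density that enters the Friedmann equation in [10]. Distance–redshift fits of the MCG background therefore apply unchanged, and we make no new fit. The temperature of the fluid is

$$T=\frac{3(P+\tau\rho)}{(1+\tau)\,n\,(S/N)} .$$

For the MCG it scales as $a^{-3A}$ at early times and decays as $a^{3-3(1+\alpha)(1+A)}$ in the final de Sitter phase.

## VI. Conclusions

We have determined all regular extensive one-component fluids that obey the variational principle of GTD for the metrics (3). They exist only for $k=-1$, and they are given by (5). In particular, the metric $k=0$ used in earlier cosmological applications admits none.

The MCG and the variable MCG arise from this single metric, with the unique entropy (23). The principle does not single out the Chaplygin pressure law, since (22) allows many others. What it fixes is the thermal equation of state that the pressure law leaves open.

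All extremal fluids have flat equilibrium spaces. In the GTD interpretation of curvature, the extremal MCG therefore has no thermodynamic interaction, in contrast with the conclusion drawn from (2) in [10].

The classification is local and assumes a constant $\Lambda$. It does not cover mixtures, a variable conformal factor, or the metrics that are invariant only under total Legendre transformations.
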